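\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{nnthm}{Theorem}
\newtheorem{nncorol}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem{rema}{Remark}[section]

\newcommand{\cc}{\mathbb C}
\newcommand{\calb}{\mathcal B}
\newcommand{\cale}{\mathcal E}
\newcommand{\calf}{\mathcal F}
\newcommand{\calh}{\mathcal H}
\newcommand{\calm}{\mathcal M}
\newcommand{\calo}{\mathcal O}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bs}{\setminus}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
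\newcommand{\step}[2]{\medskip\noindent{\slshape Step #1. #2}}

\title[Extension of Griffiths semi-positive bundles]{Thullen-type Extension of Griffiths Semi-Positive Vector Bundles across Pluripolar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Griffiths semi-positive holomorphic hermitian bundle extends as a reflexive coherent sheaf across every closed pluripolar set which contains no non-empty pseudoconcave subset. In a Stein manifold these are exactly the closed pluripolar sets across which holomorphic functions extend. The metric may be singular, provided it is locally integrable where the bundle is defined, and it extends together with the bundle. Examples show that none of the hypotheses can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the main results}
Let $X$ be a connected complex manifold of dimension $n\ge2$ and let $F\subset X$ be closed. In the situation of Thullen, $F$ lies in a hypersurface $Y$ and contains no branch of $Y$. For smooth $Y$, Del\'ecluse and Ivashkovych \cite{DI} proved that a holomorphic bundle on $X\bs F$ with a smooth Nakano semi-positive metric extends to $X$ as a reflexive sheaf.

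We show that Griffiths semi-positivity is enough, that the metric may be singular, and that the hypersurface $Y$ is not needed. A closed set $S\subset X$ is called {\sl pseudoconcave} if $B\bs S$ is pseudoconvex for every coordinate ball $B\subset X$. A singular metric $h$ on a bundle $E$ is called {\sl locally integrable} if $|s|_h^2\in L^1_\loc$ for all local holomorphic sections $s$ of $E$. Griffiths semi-positivity of singular metrics is recalled in Subsection \ref{prelim}.

\begin{nnthm}\label{main}
Let $F\subset X$ be a closed pluripolar set containing no non-empty pseudoconcave subset of $X$. Let $E$ be a holomorphic vector bundle on $G=X\bs F$ with a Griffiths semi-positive metric $h$ which is locally integrable on $G$, for instance smooth. Then:
\begin{itemize}
\item[i)] $\calo(E)$ extends to a reflexive coherent sheaf $\wt\cale$ on $X$, uniquely up to isomorphism;
\item[ii)] $h$ extends to a Griffiths semi-positive singular metric over the set where $\wt\cale$ is locally free;
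\item[iii)] if $h$ is locally bounded on $G$, then for every $0<p<\infty$ there is an analytic subset $Z_p$ of $X$, contained in $F$ and of codimension $\ge2$, outside of which $|s|_h\in L^p_\loc$ for all local sections $s$ of $\wt\cale$.
\end{itemize}
\end{nnthm}

Nothing is assumed about the behaviour of $h$ near $F$. If $X$ is Stein, the absence of pseudoconcave subsets means that all holomorphic functions extend from $G$ to $X$, and it is necessary for i) and ii) to hold for all $(E,h)$, see Example \ref{ex-concave}.

By the Thullen-type extension of holomorphic functions \cite{Si2}, a pseudoconcave subset of a proper analytic set $Y$ is a union of branches of $Y$ of codimension one. So Theorem \ref{main} covers all Thullen-type domains, with $Y$ arbitrarily singular. In general $F$ need not lie, even locally, in a closed complete pluripolar set. An example is the union of closed discs centred at $0\in\cc^2$, with radii tending to zero, in a dense sequence of lines through $0$.

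Theorem \ref{main} follows from a statement about arbitrary closed pluripolar $F$ and arbitrary Griffiths semi-positive $h$. Let $r$ be the rank of $E$. For an open set $U\subset X$ put
\begin{equation}\label{defB}
\calb(U)=\bigl\{v \text{ meromorphic section of } E^* \text{ over } U\bs F:\ |v|_{h^*}\in L^\infty_\loc(U)\bigr\}.
\end{equation}
This is a sheaf of $\calo_X$-modules. Denote by $S(E,h)$ the set of points $x\in X$ at which $\calb_x$ does not contain $r$ generically linearly independent germs. It is a closed subset of $F$.

\begin{nnthm}\label{structure}
Let $F\subset X$ be closed and pluripolar and let $h$ be a Griffiths semi-positive singular metric on a bundle $E$ over $X\bs F$. Then $S(E,h)$ is pseudoconcave, and outside of $S(E,h)$ the sheaf $\calb$ is coherent and reflexive of rank $r$.
\end{nnthm}

For analytic $F$ the set $S(E,h)$ can be read off from the determinant. In particular, in the theorem of Thullen type the bundle need not be given at any point of $Y$.

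\begin{nnthm}\label{mass}
Let $Y\subset X$ be a proper analytic subset and let $h$ be a Griffiths semi-positive, locally integrable metric on a bundle $E$ over $X\bs Y$. Then $S(E,h)$ is the union of those branches of $Y$ of codimension one which contain no point near which the curvature current of $\det h$ has finite mass. If there are no such branches, then $\calb^*$ is a reflexive coherent extension of $\calo(E)$ to $X$.
\end{nnthm}

For figures of product type we obtain a complete answer. Let $\Delta$ be the unit disc and $\Delta_\eps$ the disc of radius $\eps\in(0,1)$.

\begin{nncorol}\label{product}
Let $K\subset\Delta$ be compact and $G_K=\bigl(\Delta\times(\Delta\bs K)\bigr)\cup(\Delta_\eps\times\Delta)$. All bundles on $G_K$ with a smooth Griffiths semi-positive metric extend coherently to $\Delta^2$ if and only if $K$ is polar.
\end{nncorol}

We do not know whether every non-pluripolar pseudoconcave set, taken in place of $\Delta\times K$, leads to a counterexample. The assumptions on the metric in Theorem \ref{main} are sharp in the scale of Lebesgue spaces, already when $F$ is a point. One cannot replace $h\in L^1_\loc$ by $h\in L^p_\loc$ for all $p<1$, nor allow the curvature a negative part lying in $L^p$ for all $p<\infty$, see Examples \ref{ex-sing} and \ref{ex-Lp}. The set $Z_p$ in iii) cannot be omitted. Example \ref{ex-L2} shows that such a set is needed in the $L^2$-assertion of \cite[Theorem 1]{DI} as well.

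\smallskip
Extension of semi-positive line bundles across analytic sets of codimension two is due to Shiffman \cite{Sh}, see also Harvey \cite{Ha}. The Thullen-type theorem for vector bundles, with $Y$ an analytic set, was announced by Siu \cite{Si1}. Chen, Wu and Wang \cite[Proposition 5.1]{CWW} extended semi-positive line bundles from $G_K$ for polar $K$, in all dimensions. Line bundles whose curvature current extends were studied by Schumacher \cite{Sc}. For extension under integral bounds on the whole curvature tensor see \cite{BS, Shv, Si4}. Prolongation of a bundle by growth conditions, as in \eqref{defB}, goes back to \cite{CG, Sm}, where two-sided curvature bounds are assumed.

\subsection{Main ingredients of the proof}
The argument has three parts.

\smallskip\noindent{\bf 1.} In Section \ref{POS} we solve the $\dbar$-equation with $L^2$-estimates outside an arbitrary closed pluripolar set. In place of a complete K\"ahler metric we use a sequence of K\"ahler metrics of locally bounded mass which admit cut-off functions with small gradient. This is a variant of the method of Demailly \cite{Dm1}. Griffiths positivity enters through the twist by the determinant of Demailly and Skoda \cite{DS}, which we realize on the projectivized bundle as in \cite{Be}.

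\smallskip\noindent{\bf 2.} In Subsection \ref{bounded} we prove that $\calb$ is coherent as soon as it has $r$ independent sections, and that the metric of $\calb^*$ has a pole of order less than one along every hypersurface.

\smallskip\noindent{\bf 3.} In Subsection \ref{local} we prove the continuity principle for $S(E,h)$. As in \cite{Si1, DI}, a sheaf extends once it has enough global sections. To produce them we first extend the determinant, after subtracting a divisor, and then remove the twist one hypersurface at a time.

\section{Semi-positive bundles outside a pluripolar set}\label{POS}

\subsection{Singular metrics and plurisubharmonic functions}\label{prelim}
We abbreviate plurisubharmonic to psh, and pluripolar means locally pluripolar. A singular metric $h$ on $E$ is {\sl Griffiths semi-positive}, and its dual $h^*$ is {\sl semi-negative}, if $h^*$ is a family of semi-definite hermitian forms on the fibres of $E^*$, definite almost everywhere, such that $\log|v|^2_{h^*}$ is psh for every local holomorphic section $v$ of $E^*$, see \cite{BP, Ra}. For a line bundle this means that $h=e^{-\phi}$ locally, with a psh {\sl weight} $\phi$.

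We use the following known facts. Where no other source is given, see \cite{Dm2}.

\smallskip\noindent{\bf (A)} A closed pluripolar set $P$ has measure zero and does not disconnect any domain. Psh functions which are locally bounded above near $P$ extend uniquely across $P$. If $P$ is analytic of codimension $\ge2$, no bound is needed. An equation $\dbar v=w$ with $v\in L^2_\loc$ and $w\in L^1_\loc$ which holds outside $P$ holds everywhere \cite[Corollary 2.4]{CWW}. In particular, holomorphic functions of class $L^2_\loc$ extend across $P$.

\smallskip\noindent{\bf (B)} We normalize Lelong numbers by $\nu(\log|z|^2,0)=1$. Let $\phi$ be psh. If $\nu(\phi,x)<1$, then $e^{-\phi}$ is integrable near $x$ \cite{Sk}. The sets $\{\nu(\phi,\cdot)\ge c\}$, $c>0$, are analytic \cite{Si3}. On an irreducible hypersurface $D$ the Lelong number takes its minimal value $\nu_D(\phi)$ at {\sl very general} points, i.e., outside a countable union of proper analytic subsets. If $f$ is a reduced equation of $D$, then $\phi-\nu_D(\phi)\log|f|^2$ is psh.

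\smallskip\noindent{\bf (C)} Let $g$ be the matrix of a semi-negative metric in a holomorphic frame. Then $g$ is locally bounded, and its convolutions $g_\eps$ are smooth semi-negative metrics decreasing to $g$ \cite{BP, Ra}. Hence the exterior powers of $g$ are semi-negative, and the functions
\[
\phi=\log\det g,\qquad \psi=\log\tr\Lambda^{r-1}g
\]
are psh. We keep this notation throughout. One has
\begin{equation}\label{inverse}
\tr g^{-1}=e^{\psi-\phi},\qquad |c|^2\le e^{\psi-\phi}|c|_g^2\quad\text{for }c\in\cc^r .
\end{equation}
Both the dual metric $g^{-1}$ and the metric $ge^{-r\phi}$ are locally bounded from below by a positive multiple of the identity.

\smallskip\noindent{\bf (D)} If a smooth metric on $E$ is Griffiths semi-positive, then $E\otimes\det E$ is Nakano semi-positive \cite{DS}. Applying this to $\Lambda^{r-1}E=E^*\otimes\det E$ one sees that $E^*\otimes(\det E)^r$ is Nakano semi-positive.

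\smallskip\noindent{\bf (E)} {\sl The Ohsawa--Takegoshi theorem} \cite{OT, GZ}. Let the trivial bundle over a bounded pseudoconvex domain $\Omega\subset\cc^n$ carry a metric $W$ which is smooth and Nakano semi-positive, or is of rank one with a psh weight. For every $y\in\Omega$ and every vector $c_0$ there is a holomorphic section $c$ with $c(y)=c_0$ and $\int_\Omega|c|^2_W\le C|c_0|^2_{W(y)}$. The constant depends only on $n$ and on a bound for the diameter of $\Omega$.

\smallskip\noindent{\bf (F)} {\sl Regularization} (\cite[Theorem 2.3]{DPS}; see \cite[Subsection 2.4]{Ma} for non-compact manifolds). Let $(M,\omega)$ be a hermitian manifold and $h_L$ a singular metric on a line bundle with curvature $\ge\gamma$, where $\gamma$ is a smooth form. On any open set $M'\Subset M$ the metric $h_L$ is the increasing limit of metrics $h_j$ which are smooth outside proper analytic sets $Z_j$ and have curvature $\ge\gamma-\eps_j\omega$, with $\eps_j\to0$.

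\subsection{Solving the $\dbar$-equation outside a pluripolar set}
We begin with an approximate solution on a K\"ahler manifold which need not be complete. Norms are normalized so that $|dz_j|=1$ for $\omega=i\sum dz_j\wedge d\bar z_j$. On a manifold of dimension $m$ the $L^2$-norm of an $(m,0)$-form does not depend on $\omega$.

\begin{lem}\label{approx}
Let $(M,\omega)$ be a K\"ahler manifold of dimension $m$, let $\eta,A>0$, and let $L$ be a line bundle with a smooth metric of curvature $\ge\gamma-\eta\omega$. Let $\alpha=\beta\wedge s$ be $\dbar$-closed, where $s$ is an $L$-valued $(m,0)$-form with $\|s\|^2\le A$ and $\beta$ is a $(0,1)$-form with $i\bar\beta\wedge\beta\le\gamma\le\omega$. Suppose that a smooth compactly supported function $\chi:M\to[0,1]$ satisfies
\[
|\dbar\chi|_\omega^2\le\eta,\qquad \|(1-\chi)s\|^2\le\eta A .
\]
Then $\alpha=\dbar v+\sqrt\eta\,w$ with $\|v\|^2+\|w\|^2\le10A$.
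\end{lem}

\begin{proof}
Let $\dbar$ be the maximal closed operator and $\dbar^*$ its Hilbert adjoint. Take an $(m,1)$-form $f\in\operatorname{Dom}\dbar^*$ with $\dbar f=0$. Since $\chi f$ has compact support, the Bochner--Kodaira--Nakano inequality applies to it by Friedrichs' lemma. It gives
\[
Q:=\int_M\langle[\gamma,\Lambda]\chi f,\chi f\rangle
\le\|\dbar(\chi f)\|^2+\|\dbar^*(\chi f)\|^2+\eta\|f\|^2
\le2\|\dbar^*f\|^2+4\eta\|f\|^2 .
\]
Pointwise we have $|\alpha|\le|s|$ and
\[
|\langle\alpha,f\rangle|^2\le|s|^2\langle[i\bar\beta\wedge\beta,\Lambda]f,f\rangle\le|s|^2\langle[\gamma,\Lambda]f,f\rangle .
\]
Writing $f=\chi f+(1-\chi)f$ we get
\[
|(\alpha,f)|^2\le2AQ+2\eta A\|f\|^2\le10A\bigl(\|\dbar^*f\|^2+\eta\|f\|^2\bigr).
\]
The resulting bound for $|(\alpha,f)|^2$ holds for all $f\in\operatorname{Dom}\dbar^*$. Indeed, the component of $f$ orthogonal to $\ker\dbar$ is orthogonal to $\alpha$ and is annihilated by $\dbar^*$. Now apply the Hahn--Banach and Riesz theorems to the functional $(\dbar^*f,\sqrt\eta f)\mapsto(f,\alpha)$.
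\end{proof}

In the rest of this section $\Omega\subset\cc^n$ is a bounded pseudoconvex domain, $F\subset\Omega$ is closed and pluripolar, and $E$ is a bundle of rank $r$ on $\Omega\bs F$. Let $\pi:M\to\Omega\bs F$ be the bundle of lines in $E^*$, and $m=\dim M$.

\begin{thm}\label{solve}
Let $(L,h_L)$ be a line bundle on $M$ with psh weights. Let $\alpha=\pi^*\beta\wedge s$ be $\dbar$-closed, where $\beta$ is a $(0,1)$-form on $\Omega$ with $|\beta|\le1$ and $s$ is a square integrable $L$-valued $(m,0)$-form. Then $\alpha=\dbar v$ on $M$ with
\[
\int_M|v|^2_{h_L}\le C\int_M|s|^2_{h_L},
\]
where $C$ depends only on $\Omega$.
\end{thm}

\begin{proof}
Multiplying $h_L$ by $e^{-|z|^2}$ we may assume that its curvature is at least $\gamma=\pi^*\ddb|z|^2$. Let $A=\int|s|^2_{h_L}$, which we may suppose positive. Fix a hermitian form $\omega_M$ on $M$, with respect to which masses are measured, and a continuous metric $h_0$ on $L$ with $2h_0\le h_L$. Fix also a K\"ahler form $\hat\omega\ge\ddb|z|^2$ on $\Omega$ and a smooth exhaustion $\tau\ge0$ of $\Omega$ with $|\dbar\tau|_{\hat\omega}\le1$. They exist because $\Omega$ is complete K\"ahler. Let $\kappa$ be a smooth function on $\mathbb R$ with $\kappa=0$ on $(-\infty,-3]$, $\kappa=1$ on $[-1,\infty)$ and $0\le\kappa'\le1$.

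By Josefson's theorem \cite{Jo} there is a psh function $u\not\equiv-\infty$ on $\cc^n$ with $u|_F=-\infty$. We may assume $u\le-1$ near $\overline\Omega$. Let $u_\eps$ be its convolutions, with $\eps$ small, and put $p=-\log(-u)$, $p_\eps=-\log(-u_\eps)$. Then
\[
u\le p\le p_\eps\le0,\qquad \ddb p_\eps\ge i\partial p_\eps\wedge\dbar p_\eps .
\]
In particular, the masses of $\ddb p_\eps$ on compact sets are bounded independently of $\eps$.

Fix $k\in\mathbb N$ and set $\eta=1/k$. We construct data for Lemma \ref{approx}.

\step{1}{Cutting off $F$ and the boundary.}
The functions $\kappa((p-\tau)/R)$ tend to $1$ almost everywhere as $R\to\infty$. So we can fix $R\ge4/\sqrt\eta$ such that the function $\chi_0=\kappa((p_\eps-\tau)/R)$ satisfies
\[
\int_M(1-\pi^*\chi_0)^2|s|^2_{h_L}<\eta A
\]
for all $\eps$. On the compact set $F\cap\{\tau\le3R\}$ the continuous functions $p_\eps$ decrease to $-\infty$, hence uniformly. Fix $\eps$ so small that $p_\eps<-3R$ there. Then $\chi_0$ has compact support in $\Omega\bs F$, and $|\dbar\chi_0|\le2/R\le\sqrt\eta/2$ with respect to $\hat\omega+\ddb p_\eps$.

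\step{2}{Regularizing the metric.}
Choose an open set $M_k\Subset M$ containing $\supp\pi^*\chi_0$ and the $k$-th term of a compact exhaustion of $M$. Near $\overline M_k$ there is a K\"ahler form $\omega'$: add a large multiple of $\gamma$ to the curvature of $\calo_M(1)$ for some smooth metric on $E$. Rescale $\omega'$ so that its mass on $M_k$ is at most $1$. By (F) and Dini's lemma there is a metric $h_k$ near $\overline M_k$, smooth outside an analytic set $Z$ and with curvature $\ge\gamma-\eta\omega'$, such that
\[
h_0\le h_k\le h_L,\qquad \int_{M_k}\log(h_L/h_k)\,dV_{\omega_M}\le2^{-k}.
\]
Near $\overline M_k$ take a quasi-psh function $u'\le-1$, smooth outside $Z$ and tending to $-\infty$ along $Z$, see \cite[\S1]{Dm1}. Put $p'=-\log(-u')$. For small $\delta>0$ the form $\omega''=2\omega'+\delta\,\ddb p'$ on $M_k\bs Z$ has mass at most $3$ and dominates $\omega'+\delta\,i\partial p'\wedge\dbar p'$. Set
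\[
\omega_k=\pi^*(\hat\omega+\ddb p_\eps)+\omega'',\qquad \chi=\kappa(p'/R')\,\pi^*\chi_0 .
\]
For large $R'$ the hypotheses of Lemma \ref{approx} hold on $(M_k\bs Z,\omega_k)$ with the metric $h_k$. Thus on $M_k\bs Z$
\begin{equation}\label{approx-eq}
\alpha=\dbar v_k+k^{-1/2}w_k,\qquad \|v_k\|^2_{h_k}+\|w_k\|^2_{h_k,\omega_k}\le10A .
\end{equation}

\step{3}{Passing to the limit.}
Every $(m,1)$-form $w$ satisfies
\[
|w|^2_{\omega_M}dV_{\omega_M}\le(\tr_{\omega_M}\omega_k)\,|w|^2_{\omega_k}dV_{\omega_k}.
\]
Hence for a compact set $K\subset M$ and large $k$ the Cauchy--Schwarz inequality gives
\[
\Bigl(\int_K|w_k|_{h_0,\omega_M}dV_{\omega_M}\Bigr)^2\le10A\int_{K\bs Z}\tr_{\omega_M}\omega_k\,dV_{\omega_M}.
\]
The right-hand side is bounded independently of $k$. So $w_k$ is bounded in $L^1_\loc$, while $v_k$ is bounded in $L^2_\loc$. By (A) equation \eqref{approx-eq} holds on all of $M_k$. A subsequence of $v_k$ converges weakly in $L^2_\loc(M)$ to some $v$, and $\dbar v=\alpha$.

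On $K$ the metrics $h'_j=\inf_{k\ge j}h_k$ increase to $h_L$ almost everywhere. Weak lower semicontinuity gives $\int_K|v|^2_{h'_j}\le10A$. By monotone convergence $\int_M|v|^2_{h_L}\le10A$.
\end{proof}

\subsection{Finding holomorphic sections}
In the next statement the point $x$ is allowed to lie in $F$.

\begin{thm}\label{sections}
Let $E$ be Griffiths semi-positive and let $N$ be a line bundle on $\Omega\bs F$ with psh weights. Let $V$ be one of the bundles
\[
N,\qquad E\otimes\det E\otimes N,\qquad E^*\otimes(\det E)^r\otimes N,
\]
with the induced metric. Let $U\Subset\Omega$ be a ball with centre $x$ and $s$ a square integrable holomorphic section of $V$ over $U\bs F$. Then there is a holomorphic section $\sigma$ of $V$ over $\Omega\bs F$ with
\begin{equation}\label{sect-est}
\int_{\Omega}|\sigma|^2+\int_U\frac{|\sigma-s|^2}{|z-x|^{2n}}\le C\int_U|s|^2,
\end{equation}
where $C$ depends only on $\Omega$ and $U$.
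\end{thm}

\begin{proof}
The first and third cases follow from the second on replacing $E$ by $\calo$ and by $\Lambda^{r-1}E$. In the second case put $L=\calo_M(r+1)\otimes\pi^*N$. By (C) its induced metric has psh weights. Since $K_M=\calo_M(-r)\otimes\pi^*\det E$, we have $\pi_*(K_M\otimes L)=V$. Over a point where the metrics are finite, integration along the fibre of $\pi$ defines a hermitian form on $V$. By unitary invariance this form is the given one times a constant depending only on $r$. So we may regard $s$ as a square integrable $L$-valued $(m,0)$-form.

Take a cut-off function $\theta$ with compact support in $U$, equal to $1$ on the concentric ball $U'$ of half the radius. Add $n\log|z-x|^2$ to the weights of $L$. The form $\dbar(\theta s)=\pi^*\dbar\theta\wedge s$ involves only the values of $s$ over $U\bs U'$, where the added term is bounded. Theorem \ref{solve} gives $v$ with $\dbar v=\dbar(\theta s)$ and $\int|v|^2|z-x|^{-2n}\le C\int_U|s|^2$. Put $\sigma=\theta s-v$.
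\end{proof}

Suppose that $V$, $s$ and $\sigma$ extend holomorphically to a neighbourhood of $x$ and that the metric is bounded from below there. Then \eqref{sect-est} forces $\sigma(x)=s(x)$.

\section{Extension of Griffiths semi-positive bundles}\label{EXT}

\subsection{The sheaf of bounded sections}\label{bounded}
Let $g$ be a semi-negative singular metric on the trivial bundle of rank $r$ over a ball $B$, and let $D\subset B$ be an irreducible hypersurface with reduced equation $f$. By \eqref{inverse} the number
\[
a_D(g)=\nu_D(\phi)-\nu_D(\psi)
\]
is the order of the pole of the dual metric along $D$. It does not depend on the holomorphic frame. For a non-zero $c\in\calo(B)^r$ put $\mu(c)=\nu_D(\log|c|_g^2)$.

\begin{lem}\label{order}
There exists $c\in\calo(B)^r$, not identically zero on $D$, with $\mu(c)\ge a_D(g)$.
\end{lem}

\begin{proof}
Write $a=a_D(g)$ and $\nu=\nu_D(\phi)$, and fix $t<a+1$. Let $\calh$ be the Hilbert space of holomorphic maps $B\bs D\to\cc^r$ which are square integrable for the metric
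\[
W=g\,e^{-r\phi}|f|^{2(r\nu-t)} .
\]
By (C) we have $W\ge C^{-1}|f|^{2(r\nu-t)}\,\mathrm{Id}$ locally in $B$. So the elements of $\calh$ are meromorphic on $B$.

We claim that $\calh\not\subset f\,\calo(B)^r$. Suppose the contrary. By the closed graph theorem, for every compact $K\subset B$
\begin{equation}\label{vanish}
|c(y)|^2\le C_K|f(y)|^2\|c\|^2_\calh\qquad(c\in\calh,\ y\in K\bs D).
\end{equation}
Take $y\in K\bs D$ with $\phi(y)>-\infty$ and a unit eigenvector $c_0$ for the least eigenvalue of $g(y)$. Then $|c_0|^2_{g(y)}\le re^{\phi(y)-\psi(y)}$.

By (D) the smooth metrics $g_\eps(\det g_\eps)^{-r}|f|^{2(r\nu-t)}$ are Nakano semi-positive on the pseudoconvex domains $B_\eps\bs D$, where the balls $B_\eps$ exhaust $B$. They are locally uniformly bounded from below on $B\bs D$ and converge to $W$ wherever $\phi>-\infty$. Therefore (E), Montel's theorem and Fatou's lemma give $c\in\calh$ with $c(y)=c_0$ and $\|c\|^2_\calh\le C|c_0|^2_{W(y)}$. Substituting this into \eqref{vanish} we find
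\[
\psi+(r-1)\phi\le(1+r\nu-t)\log|f|^2+C'_K\qquad\text{on }K\bs D .
\]
Comparison of Lelong numbers along $D$ gives $\nu_D(\psi)+(r-1)\nu\ge1+r\nu-t$, that is, $t\ge a+1$. This contradiction proves the claim.

Take an element of $\calh$ outside $f\,\calo(B)^r$ and multiply it by the least power $f^k$, $k\ge0$, which makes it holomorphic. We obtain $c\in\calo(B)^r$, not identically zero on $D$. Since $\phi-\nu\log|f|^2$ is locally bounded above, $|c|_g^2|f|^{-2t}$ is locally integrable. Near a regular point of $D$ use $f$ as a coordinate. Apply the mean value inequality to the psh function $|c|_g^2$ on polydiscs of radius $|f|/2$ in this coordinate and of fixed radius in the others. It gives $|c|_g^2\le C|f|^{2t-2}$. Hence $\mu(c)\ge t-1$, and $t-1$ is arbitrarily close to $a$.

It remains to see that the set of values of $\mu$ has no accumulation point. We have $\mu(c+c')\ge\min(\mu(c),\mu(c'))$, and $\mu(bc)=\operatorname{ord}_Db+\mu(c)$ for $b\in\calo(B)$. Any $r+1$ vectors $c_i$ satisfy a non-trivial relation $\sum b_ic_i=0$ over $\calo(B)$. The least value of $\mu$ on its non-zero terms must occur twice. So $\mu$ takes at most $r$ values modulo $\mathbb Z$.
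\end{proof}

Now let $X$, $F$, $E$, $h$ be as in Theorem \ref{structure}, and write $S=S(E,h)$. By (A), for $v\in\calb(U)$ the function $\log|v|^2_{h^*}$ extends across $F$ and the poles of $v$ to a psh function on $U$.

\begin{prop}\label{coherent}
On $X\bs S$ the sheaf $\calb$ is coherent and reflexive of rank $r$. Where it is locally free, $h^*$ defines a semi-negative singular metric $g$ on it, and $a_D(g)<1$ for every local irreducible hypersurface $D$.
\end{prop}

\begin{proof}
Let $B\subset X\bs S$ be a small ball. Call an $r$-tuple of generically independent sections in $\calb(B)$ a {\sl basis}. Bases exist by the definition of $S$.

The Gram matrix $g$ of a basis $\xi_1,\dots,\xi_r$ extends to a semi-negative singular metric on $B\times\cc^r$. Indeed, define $g$ at every point as the limit of its averages over shrinking balls. The limit exists because $|c|_g^2$ has a psh extension for each constant $c$. Since $g$ is locally bounded, for holomorphic $c$ the function $|c|^2_g$ is then also the limit of its averages. So it agrees everywhere with its psh extension.

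By (E) there is a holomorphic function $b\not\equiv0$ on $B$ with $|b|^2e^{-\phi}$ integrable. Let $v=\sum c_i\xi_i$ be a local section of $\calb$. The $c_i$ are meromorphic outside $F$, and $|c|^2\le Ce^{-\phi}$ locally by \eqref{inverse}. Hence $bc$ is of class $L^2_\loc$, and therefore holomorphic by (A). Thus
\[
\calo^r\subset\calb|_B\subset b^{-1}\calo^r .
\]
The subsheaf $\calb'$ generated by $\calb(B)$ is coherent, by the Noether property of the coherent sheaf $b^{-1}\calo^r$.

Let $D\subset B$ be an irreducible hypersurface with reduced equation $f$. Any two bases differ by a meromorphic matrix. So the numbers $\nu_D(\log\det g)$ attached to bases are non-negative and congruent modulo $\mathbb Z$. Choose a basis $\xi^D$, with Gram matrix $g^D$, for which this number is minimal. We claim that $a_D(g^D)<1$. Otherwise Lemma \ref{order} gives $c$ with $\mu(c)\ge1$ and, say, $c_1|_D\not\equiv0$. By (B) the section $f^{-1}\sum c_i\xi_i^D$ belongs to $\calb(B)$. Putting it in place of $\xi_1^D$ multiplies $\det g^D$ by $|c_1/f|^2$, which contradicts minimality.

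By \eqref{inverse}, the coefficients of a local section of $\calb$ in the basis $\xi^D$ have poles of order at most $a_D(g^D)<1$ along $D$. So they have no poles along $D$.

Let $v$ be a local section of $\calb$. The set where $v\notin\calb'$ is analytic and lies in $\{b=0\}$. The preceding paragraph, applied to the components of $\{b=0\}$, shows that it has codimension $\ge2$. Conversely, a meromorphic vector which lies in $\calb'$ outside an analytic set of codimension $\ge2$ has locally bounded norm by (A). Therefore $\calb|_B=(\calb')^{**}$, which is coherent and reflexive.

Finally, expand finitely many local generators of $\calb$ in the basis $\xi^D$. This shows that $\xi^D$ is a frame of $\calb$ at generic points of $D$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{structure}, local case}\label{local}
Consider the Hartogs figure
\[
H=\bigl(\Delta^{n-1}\times\{1-\eps<|z_n|<1\}\bigr)\cup\bigl(\Delta_\eps^{n-1}\times\Delta\bigr).
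\]

\begin{prop}\label{hartogs}
If $X=\Delta^n$ and $S\cap H=\varnothing$, then $S=\varnothing$.
\end{prop}

\begin{proof}
In this proof $G$ denotes the domain $\Delta^n\bs S$. It is connected and contains $H$. By the theorems of Hartogs and Levi \cite{Si2}, holomorphic and meromorphic functions extend from $G$ to $\Delta^n$.

\step{1}{Every psh function $u$ on $G$ extends to a psh function on $\Delta^n$.}
As in \cite{CWW}, we bound $u$ by means of holomorphic functions. Fix $t\in(1-\eps,1)$. Let $K\subset H$ be a compact neighbourhood of the distinguished boundary of $\Delta_t^n$. Take $x\in G\cap\Delta_t^n$ with $u(x)>-\infty$, and a ball $U\Subset G$ centred at $x$. Apply (E) on $U$, and then Theorem \ref{sections}, to the weight $ku$. We obtain $f_k\in\calo(G)$ with
\[
f_k(x)=1,\qquad\int_G|f_k|^2e^{-ku}\le C_xe^{-ku(x)},
\]
where $C_x$ does not depend on $k$. Since $f_k$ extends to $\Delta^n$, the maximum principle and the mean value inequality give
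\[
1\le C\int_K|f_k|^2\le CC_x\exp\bigl(k(\sup\nolimits_Ku-u(x))\bigr).
\]
Letting $k\to\infty$ we get $u(x)\le\sup_Ku$. Now (A) applies.

\step{2}{Let $\calf$ be a reflexive sheaf on $G$. Suppose that every irreducible hypersurface of $G$ contains a point at which $\calf$ is free and generated by global sections. Then $\calf$ extends to a reflexive sheaf on $\Delta^n$.}

Let $q$ be the rank of $\calf$. Choose generically independent global sections $s_1,\dots,s_q$. They generate $\calf$ outside a proper analytic set. On each of its countably many components of codimension one pick a point $x_j$ as in the hypothesis. In the Fr\'echet space $H^0(G,\calf)^q$ the tuples which generate $\calf$ at $x_j$ form an open dense set. By Baire's theorem some tuple $s_{q+1},\dots,s_{2q}$ generates $\calf$ at all the $x_j$. Then $s_1,\dots,s_{2q}$ generate $\calf$ outside an analytic set of codimension $\ge2$.

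Expansion in $s_1,\dots,s_q$ embeds $\calf$ into $\calm^q$, where $\calm$ is the sheaf of meromorphic functions. The images of $s_1,\dots,s_{2q}$ extend meromorphically to $\Delta^n$ and generate there a coherent subsheaf of $\calm^q$. Its double dual is the required extension.

\step{3}{Extension of the determinant.}
Put $\cale=\calb^*$ on $G$. By Proposition \ref{coherent} it is a Griffiths semi-positive bundle outside an analytic set $\Sigma\subset G$ of codimension $\ge2$. We still denote its metric by $h$. The sheaf $N=(\Lambda^r\cale)^{**}$ is a line bundle on $G$, and its weights $\phi$ extend across $\Sigma$. By (B) the sum
\[
P=\sum_D\lfloor\nu_D(\phi)\rfloor D
\]
over the irreducible hypersurfaces of $G$ is locally finite. The induced weights of $N_0=N\otimes\calo(-P)$ are psh and have generic Lelong number less than $1$ along every hypersurface. So near a very general point of any hypersurface a local frame of $N_0$ is square integrable. By Theorem \ref{sections}, $N_0$ is generated there by a global section.

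By Step 2 the bundle $N_0$ extends to a reflexive sheaf of rank one on $\Delta^n$. This is a line bundle, hence trivial. In a global frame the weight of $N_0$ is a psh function on $G$. By Step 1 it extends to a psh function $\rho_0$ on $\Delta^n$. Locally on $G\bs\supp P$ the difference $\rho_0-\phi$ is pluriharmonic.

\step{4}{The sheaf $\cale$ satisfies the hypothesis of Step 2.}
Fix an irreducible hypersurface $D\subset G$ and put $\lambda=\nu_D(\rho_0)$. If $\lambda>0$, then $D$ lies in an irreducible component of the analytic set $\{\nu(\rho_0,\cdot)\ge\lambda\}\subset\Delta^n$. Let $f$ be a reduced equation of this component. If $\lambda=0$, put $f=1$. In both cases
\[
\rho=\rho_0-\lambda\log|f|^2
\]
is psh on $\Delta^n$ and $\nu_D(\rho)=0$. The set
\[
F'=S\cup\Sigma\cup\supp P\cup\{f=0\}
\]
is closed and pluripolar in $\Delta^n$. Outside $F'$ the pluriharmonic functions $\rho-\phi$ are the weights of a flat metric on $N^{-1}$. Hence Theorem \ref{sections} applies on $\Delta^n\bs F'$ to the bundle $\cale=\cale\otimes\det\cale\otimes N^{-1}$ with the metric $he^{-\rho}$.

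Let $x\in D\bs\Sigma$ be a very general point, $\zeta$ a reduced local equation of $D$, and $e_1,\dots,e_r$ a frame of $\cale$ near $x$. By \eqref{inverse} and (B)
\[
|e_i|_h^2e^{-\rho}\le e^{\psi-\phi-\rho}\le C|\zeta|^{-2a_D(g)}e^{-\phi'-\rho},\qquad \phi'=\phi-\nu_D(\phi)\log|\zeta|^2 .
\]
Here $a_D(g)<1$ by Proposition \ref{coherent}, and $\nu(\phi'+\rho,x)=0$. By (B) and H\"older's inequality the right-hand side is integrable near $x$. Let $\sigma_i$ be the sections over $\Delta^n\bs F'$ which Theorem \ref{sections} attaches to the $e_i$.

The metric $he^{-\rho}$ is locally bounded from below on $G\bs\Sigma$. So the $\sigma_i$ extend to $G\bs\Sigma$ by (A), and then to $G$ by reflexivity. By \eqref{sect-est} we have $\sigma_i(x)=e_i(x)$, as required.

\step{5}{Conclusion.}
By Steps 2 and 4 the sheaf $\cale$ extends to a reflexive sheaf on $\Delta^n$, and so does $\calb|_G=\cale^*$. By Cartan's Theorem A there are $r$ generically independent sections in $\calb(G)$. The logarithms of their norms are psh on $G$, hence locally bounded above on $\Delta^n$ by Step 1. So these sections belong to $\calb(\Delta^n)$, and $S=\varnothing$.
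\end{proof}

\subsection{Proof of the main results, global case}

\begin{proof}[Proof of Theorem \ref{structure}]
A domain $\Omega\subset\cc^n$ is pseudoconvex if and only if $\Psi(H)\subset\Omega$ implies $\Psi(\Delta^n)\subset\Omega$ for all Hartogs figures $H$ and all injective holomorphic maps $\Psi:\Delta^n\to\cc^n$, see \cite{DG} or \cite[Ch.~II]{FG}. Let $\Omega=B\bs S$, where $B$ is a coordinate ball. If $\Psi(H)\subset\Omega$, then $\Psi(\Delta^n)\subset B$ because $B$ is pseudoconvex. Proposition \ref{hartogs}, applied to $\Psi^*(E,h)$, shows that $\Psi(\Delta^n)$ misses $S$. Thus $S$ is pseudoconcave. The rest is Proposition \ref{coherent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{structure} we have $S=\varnothing$, so $\wt\cale=\calb^*$ is coherent and reflexive on $X$. In a local frame of $E^*$ on $G$ the function $\tr g^{-1}$ is locally integrable by assumption. By \eqref{inverse} the coefficients of a section of $\calb$ are then in $L^2_\loc$, hence holomorphic. Therefore $\calb|_G=\calo(E^*)$, and $\wt\cale$ extends $\calo(E)$. Item ii) is contained in Proposition \ref{coherent}.

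For uniqueness, consider a section over $G$ of a reflexive sheaf on $X$. Since $G$ is dense, there is a largest open set to which it extends. Over a relatively compact polydisc a reflexive sheaf is the kernel of a morphism of free sheaves, so its sections obey Hartogs' theorem. Hence the complement of this open set is pseudoconcave, and therefore empty. Applying this to the sheaves of homomorphisms between two reflexive extensions, we extend the identity of $\calo(E)$ to an isomorphism.

For iii) let $\phi$ denote the psh weights of the line bundle $(\Lambda^r\wt\cale)^{**}$. Let $Z_p$ be the union of $\{\nu(\phi,\cdot)\ge2/p\}$ and the set where $\wt\cale$ is not free. It is analytic, and it lies in $F$ because $\phi$ is locally bounded on $G$. Hypersurfaces are pseudoconcave, so $Z_p$ has codimension $\ge2$. Outside $Z_p$ we have $|s|_h^p\le Ce^{-p\phi/2}$ locally by \eqref{inverse}, and this is integrable by (B).
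\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Being pseudoconcave, $S$ is a union of branches of $Y$ of codimension one. As above, $\calb=\calo(E^*)$ outside $Y$. If a branch is not contained in $S$, then $\det h$ has a psh weight near its generic points, and the curvature has finite mass there.

Conversely, suppose that the mass is finite near some point of a branch of codimension one. Moving this point slightly we may assume that $X=\Delta^n$ and $Y=\{z_n=0\}$. By the Skoda--El Mir theorem \cite[Ch.~III, \S2]{Dm2} the trivial extension of the curvature current is closed and positive. So it equals $\ddb\rho$ for a psh function $\rho$ on $\Delta^n$. Outside $Y$ the functions $r(\rho-\phi)$ are the weights of a flat metric on $(\det E)^{-r}$. Hence Theorem \ref{sections} applies to $E^*$ with the metric $h^*e^{-r\rho}$.

Near a point $x\notin Y$ with $\rho(x)>-\infty$ this metric is integrable and bounded from below, by (B) and (C). We obtain sections $\sigma_1,\dots,\sigma_r$ of $E^*$ over $\Delta^n\bs Y$, independent at $x$, with $|\sigma_i|^2_{h^*}\in L^1_\loc(\Delta^n)$. The mean value inequality, used as in Lemma \ref{order}, shows that $|z_n\sigma_i|_{h^*}$ is locally bounded on $\Delta^n$. Thus $z_n\sigma_i\in\calb(\Delta^n)$, and the branch is not contained in $S$.
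\end{proof}

\begin{rema}\label{quasi}
Neither $\calb$ nor $S$ changes when $h$ is multiplied by a smooth positive function on $X$, and pseudoconcavity is a local property. So Theorem \ref{main} i) holds for smooth metrics whose curvature is bounded from below, in the sense of Griffiths, by a continuous $(1,1)$-form on $X$. By duality it holds for such a bound from above as well.
\end{rema}

\section{Sharpness of the hypotheses}

\subsection{The exceptional set}

\begin{exmp}\label{ex-concave}
Every non-empty pluripolar pseudoconcave set $T$ in a Stein manifold $X$ is of the form $S(E,h)$. Indeed, $X\bs T$ is Stein \cite{DG}, so it carries a smooth strictly psh function $\phi\ge1/\operatorname{dist}(\cdot,T)$. Take the trivial line bundle with $h=e^{-\phi}$. A germ of $\calb$ at a point of $T$ is a bounded function, hence holomorphic, and it vanishes there to infinite order. So $\calb$ has zero stalks on $T$, and the pair $(E,h)$ extends across no point of $T$.
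\end{exmp}

\begin{proof}[Proof of Corollary \ref{product}]
If $K$ is polar, then $\Delta^2\bs G_K$ is pluripolar and misses a Hartogs figure. It therefore contains no non-empty pseudoconcave set, and Theorem \ref{main} applies.

Let $K$ be non-polar. By Kellogg's theorem \cite[Ch.~6]{AG} some $w_0\in\partial K$ is a regular boundary point of the open set $\Delta\bs K$. The Perron solution $b$ with boundary values $|w-w_0|$ is harmonic on $\Delta\bs K$, satisfies $b\ge|w-w_0|>0$, and tends to $0$ at $w_0$. Fix $z_0$ with $\eps<|z_0|<1$ and put $x_0=(z_0,w_0)$. Let $L$ be the line bundle on $\cc^2\bs\{x_0\}$ given in the covering $\{z\ne z_0\}$, $\{w\ne w_0\}$ by the transition function
\[
\exp\frac1{(z-z_0)(w-w_0)} .
\]

The restriction $L|_{G_K}$ has no coherent extension to $\Delta^2$. Otherwise the double dual of the extension would be a trivial line bundle. The transition function would then equal $f_1/f_2$, with $f_1$ invertible on $\Delta_\eps\times\Delta$ and $f_2$ invertible on $\Delta\times(\Delta\bs K)$. Integration over a circle in $\Delta$ surrounding $K$ would give
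\[
\frac1{z-z_0}=\frac1{2\pi i}\oint w\,\frac{\partial_wf_2}{f_2}\,dw\qquad\text{for }|z|<\eps .
\]
This is impossible, since the right-hand side is holomorphic on $\Delta$.

We now construct a positive metric on $L|_{G_K}$. Choose $\delta,c>0$ with $\eps^2+\delta<c<|z_0|^2$ and put $q=|z|^2+\delta|w|^2-c$. Then $q<0$ on $\Delta_\eps\times\Delta$ and $q(x_0)>0$. Let $\tau$ be a smooth convex function with $\tau=0$ on $(-\infty,0]$ and $\tau'>0$ on $(0,\infty)$. For any constants $A_k>0$ the sum
\[
\Phi=\sum_{k\ge1}A_k\,\tau\bigl(q-kb(w)\bigr)
\]
is locally finite on $\Delta\times(\Delta\bs K)$ and vanishes for $|z|<\eps$. So it defines a smooth psh function on $G_K$. There are nested balls $B_k\subset\Delta^2\cap\{|z|>\eps\}$ centred at $x_0$, with radii tending to $0$, such that $q-kb>q(x_0)/2$ on $B_k\cap G_K$. On this set
\[
\ddb\Phi\ge A_k\,\tau'\bigl(q(x_0)/2\bigr)\,\ddb q .
\]
Take any smooth metric $h_0$ on $L$. Its curvature is bounded on $\overline\Delta{}^2\bs B_{k+1}$ for every $k\ge0$. Hence $h_0e^{-A_0q-\Phi}$ has positive curvature on $G_K$ if $A_0,A_1,\dots$ are large enough.
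\end{proof}

\subsection{The metric}
In the remaining examples $X=\Delta^2$ and $G=\Delta^2\bs\{0\}$. This is a Thullen-type domain with respect to $Y=\{w=0\}$.

\begin{exmp}\label{ex-sing}
Let $\mathcal V\subset\calo_G^2$ be the sheaf of pairs $(a,b)$ such that $a=e^{1/z}b$ on $\{w=0\}$. It is locally free, with frame $(e^{1/z},1)$, $(w,0)$ over $\{z\ne0\}$. Let $E$ be the dual bundle.

For a global section $(a,b)$ of $\mathcal V$ the functions $a$ and $b$ extend to $\Delta^2$. As $e^{1/z}$ is not meromorphic at $0$, both vanish on $\{w=0\}$. So $\mathcal V$ is not globally generated. By Cartan's Theorem A neither $\mathcal V$ nor $E$ extends coherently.

The metric $h^*=|a|^2+|b|^2$ on $\mathcal V$ is semi-negative, with determinant $|w|^2$ in the above frame. Thus $h$ is Griffiths semi-positive and is $O(|w|^{-2})$ locally on $G$. It lies in $L^p_\loc(G)$ for all $p<1$. In this example $\calb=\calo_X^2$.
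\end{exmp}

\begin{exmp}\label{ex-Lp}
On the same sheaf $\mathcal V$ put
\[
h_1^*=|a|^2+|b|^2+\theta|c|^2,\qquad c=\frac{a-e^{1/z}b}{w},\qquad\theta=e^{-2/|z|^2}.
\]
This metric is smooth and positive definite on all of $G$. Let $v$ be a non-vanishing local holomorphic section of $\mathcal V$. The function $\log\sum e^{t_j}$ is convex and increasing in each variable, so for $z\ne0$
\[
\ddb\log|v|^2_{h_1^*}\ge\frac{\theta|c|^2}{|v|^2_{h_1^*}}\,\ddb\log\theta\ge-\Gamma\,i\,dz\wedge d\bar z,
\qquad
\Gamma=\frac2{|z|^4}\min\Bigl(1,\frac{Ce^{-1/|z|^2}}{|w|^2}\Bigr).
\]
By continuity this holds on $G\cap\{z=0\}$ with $\Gamma=0$. Thus the curvature of $(E,h_1)$ is at least $-\Gamma\,i\,dz\wedge d\bar z\otimes\mathrm{Id}$ in the sense of Griffiths. For every $p\ge1$ we have $\Gamma^p\le C_p|z|^{-4p}e^{-1/(2|z|^2)}|w|^{-1}$, which is integrable on $\Delta^2$. So the negative part of the curvature lies in $L^p(\Delta^2)$ for all finite $p$, although $E$ does not extend. For $p=\infty$ extension holds by Remark \ref{quasi}.
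\end{exmp}

\begin{exmp}\label{ex-L2}
The metric $(|z|^2+|w|^2)^{-2}$ on the trivial line bundle over $G$ is smooth and semi-positive. The only reflexive extension is $\calo_X$, and its section $1$ is not square integrable near the origin. So the set $Z_2$ in Theorem \ref{main} must contain the origin.
\end{exmp}

\end{document}
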